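\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\pa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On quadratic Waring's problem in ring extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E12, 11E25}

\begin{abstract}
We give a short proof of the theorem of Kr\'asensk\'y and Yatsyna which compares the $g$-invariants, and their lattice versions $G$, in an extension $K/F$ of number fields. All its inequalities follow from one lemma on sums of squares in a module. A single matrix of small rank, fixing the given linear forms, replaces the pseudo-bases and ideal computations of the original proof. The larger ring then need not be a Dedekind domain, so the inequality $G_{\OO}(r)\le G_{\OO_F}([K:F]r)$ extends from the maximal order of $K$ to every order $\OO$ containing $\OO_F$.
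\end{abstract}

\maketitle

\section{Introduction}

Suppose that a quadratic form in $r$ variables over a ring $R$ is a sum of squares of linear forms. The \emph{quadratic Waring's problem}, which goes back to Mordell \cite{Mo}, is to find the least number $g_R(r)$ of squares that is always enough. For $r=1$ this is the \emph{Pythagoras number} $\PP(R)$. If all quadratic lattices of rank $r$ are admitted, free or not, the answer is denoted by $G_R(r)$; see Definition \ref{de:gG}.

By the work of Lagrange, Mordell and Ko \cite{Ko, Mo}, one has $g_{\Z}(r)=r+3$ for $r\le5$, and Kim and Oh \cite{KO} showed that $g_{\Z}(6)=10$. Beli, Chan, Icaza and Liu \cite[Thm.~1.1]{BCIL} proved that for every $\ve>0$ there is a constant $D_\ve$ with
\begin{equation}\label{eq:BCIL}
g_{\Z}(n)\le D_\ve\,\mathrm{e}^{(4+2\sqrt2+\ve)\sqrt n}\qquad\text{for all } n\ge1.
\end{equation}
For the ring of integers of a totally real field, finiteness of the $g$-invariants is due to Icaza \cite{Ic}, and a sub-exponential bound in class number $1$ to Chan and Icaza \cite{CI}. Kr\'asensk\'y and Yatsyna obtained such a bound for every order, by means of the following comparison with a subfield.

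\begin{theorem}[{\cite[Thm.~1.2]{KrY}}]\label{th:main}
Consider an extension $K/F$ of number fields of degree $d$ and an order $\OO$ of $K$ with $\OO_F\subset\OO$. For all $r\ge1$:
\begin{enumerate}
\item $g_{\OO}(r)\le g_{\OO_F}(rd+1)$, and $g_{\OO}(r)\le g_{\OO_F}(rd)$ when $\OO$ is free over $\OO_F$;
\item $G_{\OO_K}(r)\le G_{\OO_F}(rd)$, whence $\PP(\OO_K)\le G_{\OO_K}(1)\le G_{\OO_F}(d)$;
\item $g_{\OO}(r)\le G_{\OO_F}(rd)$, whence $\PP(\OO)\le G_{\OO_F}(d)$.
\end{enumerate}
\end{theorem}

This note gives a simpler proof of that theorem and of its version for general rings \cite[Thm.~4.1]{KrY}; see Theorem \ref{th:general}. The argument also applies to lattices over non-maximal orders, for which \cite{KrY} gives no upper bound. Parts (2) and (3) thus become special cases of one inequality.

\begin{theorem}\label{th:orders}
In the situation of Theorem \ref{th:main}, $G_{\OO}(r)\le G_{\OO_F}(rd)$.
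\end{theorem}

Take $F=\Q$, so that all lattices over $\OO_F$ are free, and apply \eqref{eq:BCIL}. This recovers \cite[Thm.~1.1]{KrY} and extends it to $G_{\OO}$.

\begin{corollary}
Every order $\OO$ in a number field of degree $d$ satisfies
\[
g_{\OO}(r)\le G_{\OO}(r)\le g_{\Z}(rd)\le D_\ve\,\mathrm{e}^{(4+2\sqrt2+\ve)\sqrt{rd}}.
\]
\end{corollary}

We keep the general plan of \cite{KrY}. Given rings $R\supset S$ and an $R$-lattice $L$ inside the sum-of-squares lattice $I_N$, one looks for an $S$-lattice $M\subset I_N$ of rank at most $rd$ whose representations induce representations of $L$. The difference lies in how $M$ is found. In \cite{KrY}, each of the three parts has its own construction. The one for part (2) takes a pseudo-basis of $L$ over $R$, involving an ideal $\mathfrak A$, and then pseudo-bases of $R$ and of $\mathfrak A$ over $S$. It assembles $M$ from the coordinate vectors, weighted by suitable ideals, and checks the inclusions $M\subset I_N$ and $L\subset R\otimes_SM$ by computing with these ideals.

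We look instead at the column $\vect w$ of the $N$ coordinate functions on $L$. Its entries span an $S$-module of rank at most $rd$. This module is projective, which at once gives a square matrix $C$ over $S$ with
\[
C\vect w=\vect w\qquad\text{and}\qquad\operatorname{rank}C\le rd.
\]
The columns of $C$ generate $M$. The first of the two inclusions is then automatic, and the equation $C\vect w=\vect w$ takes the place of the second. Neither $L$ nor $R$ has to be decomposed, which is why the Dedekind hypothesis on $R$ disappears.

The other ingredients are known. Substituting module generators into an identity between sums of squares, as in Lemma \ref{le:squares}(a), goes back at least to Choi, Dai, Lam and Reznick \cite{CDLR}. It was applied to orders in \cite[Prop.~3.1, Cor.~3.3]{KY} and \cite[Prop.~7.5]{KRS}, and it underlies the free case in \cite{KrY}. Kala, Kim and Lee \cite[Lemma~3.2]{KKL} use it in matrix form, with $d+1$ generators of $\OO_K$ over $\OO_F$, for representations of single elements. The matrix $C$ is the usual idempotent attached to a projective module. Our contribution is to apply it to the span of the linear forms, in Lemma \ref{le:squares}(b).

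\section{Preliminaries}

All rings and algebras are commutative with unity. For a column $\vect x=(x_1,\ldots,x_N)^{\mathrm T}$ with entries in any ring, we write $|\vect x|^2=x_1^2+\cdots+x_N^2$. The rank of a module or a matrix over an integral domain is computed over the quotient field. Modules of finite rank are not assumed to be finitely generated.

\subsection{Quadratic lattices, \texorpdfstring{$g$}{g}-invariants}
Our conventions agree with \cite{KrY}. Over a ring $R$, let $I_N$ be the module $R^N$ with the quadratic map $|\vect x|^2$. An $R$-module $L$ with a quadratic map $Q$ is \emph{represented} by $I_N$ if $Q(\vect x)=|\sigma(\vect x)|^2$ for some linear map $\sigma\colon L\to R^N$, not necessarily injective. In terms of the coordinates of $\sigma$, this says that
\begin{equation}\label{eq:rep}
Q=w_1^2+\cdots+w_N^2\qquad\text{with } w_i\in L^*=\Hom_R(L,R),
\end{equation}
an equation in the ring of all functions $L\to R$. If $R$ is an integral domain, a \emph{lattice} is a submodule of a free module of finite rank, equipped with a quadratic map.

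\begin{definition}\label{de:gG}
We denote by $g_R(r)$ the least positive integer $k$ such that every $(R^r,Q)$ represented by some $I_N$ is represented by $I_k$. For an integral domain $R$, we define $G_R(r)$ in the same way, allowing all lattices of rank $r$. The value is $\infty$ if there is no such $k$.
\end{definition}

Clearly $g_R(r)\le G_R(r)$. A homogeneous quadratic polynomial is determined by its values at the vectors $\vect e_i$ and $\vect e_i+\vect e_j$, where $\vect e_i$ is the standard basis. Hence an identity between quadratic forms which holds at all points of $R^m$ is an identity of polynomials. In particular, the above definition of $g_R(r)$ matches the one in the introduction.

\subsection{Dedekind domains}
We need one textbook statement about modules.

\begin{fact}\label{fa:Dedekind}
Over a Dedekind domain $S$, a finitely generated torsion-free module of rank at most $n$ is projective and can be generated by $n+1$ elements.
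\end{fact}

Indeed, a nonzero module of this kind is isomorphic to $S^{t-1}\oplus\pa$, where $t$ is its rank and $\pa$ is an ideal \cite[Thm.~1.32]{Na}, and every ideal of $S$ is projective and generated by two elements \cite[Ch.~1]{Na}.

\section{Sums of squares in a module}

\begin{lemma}\label{le:squares}
Let $S$ be a ring, $A$ an $S$-algebra and $W\subset A$ an $S$-submodule. Assume one of the following:
\begin{enumerate}
\item[(a)] $W$ is generated by $n$ elements, and $k=g_S(n)<\infty$;
\item[(b)] $S$ is a Dedekind domain, $W$ is torsion-free of rank at most $n$, and $k=G_S(n)<\infty$.
\end{enumerate}
Then every sum of squares of elements of $W$ is a sum of $k$ squares of elements of $W$.
\end{lemma}

\begin{proof}
Write the given sum as $|\vect w|^2$ with $\vect w=(w_1,\ldots,w_N)^{\mathrm T}\in W^N$. It is enough to find, for some $m$, a column $\vect u\in W^m$ and matrices $C\in S^{N\times m}$, $B\in S^{k\times m}$ such that
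\[
\vect w=C\vect u\qquad\text{and}\qquad|C\vect x|^2=|B\vect x|^2\quad\text{for all }\vect x\in S^m.
\]
The second equation is then an identity of polynomials over $S$, so we may substitute $\vect x=\vect u$. This gives $|\vect w|^2=|B\vect u|^2$ with $B\vect u\in W^k$, as required.

(a) Let $\vect u$ consist of $n$ generators of $W$, and write $\vect w=C\vect u$. The form $|C\vect x|^2$ is a sum of squares of linear forms in $n$ variables, so $B$ exists by the definition of $g_S(n)$.

(b) Take $\vect u=\vect w$. The module $W_0=Sw_1+\cdots+Sw_N$ is projective by Fact \ref{fa:Dedekind}, so the surjection
\[
S^N\to W_0,\qquad(c_1,\ldots,c_N)\mapsto c_1w_1+\cdots+c_Nw_N,
\]
has a linear section $s$. Let $C$ be the $N\times N$ matrix whose $i$-th row is $s(w_i)$. Since $s$ is a section, $C\vect w=\vect w$. Since the rows lie in $s(W_0)\cong W_0$, the rank $t$ of $C$ is at most $n$.

The columns of $C$ therefore generate a sublattice $M=CS^N$ of $I_N$ of rank $t$. The orthogonal sum $M\perp I_{n-t}\subset I_{N+n-t}$ has rank $n$, so it is represented by $I_k$ by the definition of $G_S(n)$. Let $\sigma\colon M\to S^k$ be the restriction of such a representation, and let $B$ be the matrix of $\vect x\mapsto\sigma(C\vect x)$. Then $|B\vect x|^2=|C\vect x|^2$ for all $\vect x\in S^N$.
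\end{proof}

\begin{remark*}
The padding by $I_{n-t}$ is borrowed from the proof of \cite[Lemma~2.2]{KrY}. The point of (b) is that only the rank of $C$ matters, and not its size. For example, over $S=\Z[\sqrt{10}]$ the entries of $\vect w=(2,\sqrt{10})^{\mathrm T}$ generate a non-principal ideal, yet $\vect w$ is fixed by the rank one matrix
\[
C=\begin{pmatrix}-4&\sqrt{10}\\-2\sqrt{10}&5\end{pmatrix}.
\]
\end{remark*}

\section{The main proof}

We now apply the lemma to $W=L^*$. Parts (1) and (2) below contain all three statements of \cite[Thm.~4.1]{KrY}, where the bound on $G_R$ requires $R$ to be a Dedekind domain. Part (3) is the nontrivial inequality of \cite[Prop.~3.2]{KrY}.

\begin{theorem}\label{th:general}
Let $S$ be a subring of $R$, and let $r\ge1$.
\begin{enumerate}
\item If the $S$-module $R$ has $d$ generators, then $g_R(r)\le g_S(rd)$.
\item If $S$ is a Dedekind domain over which $R$ is torsion-free of rank $d$, then $g_R(r)\le G_S(rd)$. If moreover $R$ is an integral domain, then $G_R(r)\le G_S(rd)$.
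\item If $S$ is a Dedekind domain, then $G_S(r)\le g_S(r+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each inequality we may assume that the right-hand side is finite, and in (3) we put $R=S$. Let $(L,Q)$ be represented by some $I_N$ over $R$, where $L=R^r$ if we are bounding $g_R(r)$, and $L$ is any lattice of rank $r$ if we are bounding $G_R(r)$. Let $A$ be the $S$-algebra of all functions $L\to R$. By \eqref{eq:rep}, $Q$ is a sum of squares of elements of the submodule $W=L^*$ of $A$, and we have to bound the number of squares needed.

If $L=R^r$, then $L^*\cong R^r$. If $L$ is a lattice, evaluation at $r$ linearly independent vectors of $L$ embeds $L^*$ in $R^r$, because $R$ is a domain and every vector of $L$ is carried into their span by some nonzero scalar.

In (1), the $S$-module $L^*\cong R^r$ has $rd$ generators; apply Lemma \ref{le:squares}(a).

In (2), the $S$-module $L^*\subset R^r$ is torsion-free of rank at most $rd$; apply Lemma \ref{le:squares}(b).

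In (3), the module $L^*\subset S^r$ is finitely generated since $S$ is Noetherian, so it has $r+1$ generators by Fact \ref{fa:Dedekind}; apply Lemma \ref{le:squares}(a).
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:orders}]
The integral domain $R=\OO$ is torsion-free of rank $d$ over the Dedekind domain $S=\OO_F$. Parts (2) and (3) of Theorem \ref{th:general} give
\[
g_{\OO}(r)\le G_{\OO}(r)\le G_{\OO_F}(rd)\le g_{\OO_F}(rd+1).
\]
This holds in particular for $\OO=\OO_K$, and the case $r=1$ gives the bounds on the Pythagoras numbers. Finally, if $\OO$ is free over $\OO_F$, it has $d$ generators, and part (1) yields $g_{\OO}(r)\le g_{\OO_F}(rd)$.
\end{proof}

\end{document}
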